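\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\e{\varepsilon}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}

\begin{document}

\title[One source and one detector]{Acousto-Optic Inverse Transport with One Source and One Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one optical source and one detector, both independent of the medium, determine the attenuation coefficient and the full scattering kernel of the radiative transport equation from acousto-optic data. The coefficients need only be continuous almost everywhere in space. The reconstruction is exact, and it is Lipschitz stable with no remainder at any sufficiently small fixed acoustic amplitude. If the attenuation is merely bounded, Lipschitz stability holds with two detectors, while no stability estimate is possible with one internal functional.
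\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In acousto-optic tomography, ultrasound modulates the optical coefficients of a medium while the light leaving it is recorded~\cite{BS}. Each choice of an optical source and a detector then yields a scalar function inside the medium, called an internal functional. The question studied here is how many such functionals are needed to find the coefficients.

For the radiative transport equation (RTE), the inverse problem was introduced by Chung and Schotland~\cite{CS}, building on the singular decomposition of Choulli and Stefanov~\cite{ChSt}. They obtain the attenuation from a family of concentrating beams together with unmodulated boundary data. They obtain the scattering kernel from a family of functionals indexed by pairs of directions. Their formulas and stability estimates carry additive errors in the beam width and the acoustic amplitude. Chung, Lai and Li~\cite{CLL} quantified the error in the attenuation and its dependence on the Knudsen number. For a related frequency-shift model in three dimensions, Chung, Hoskins and Schotland~\cite{CHS} use one source for the attenuation and a one-parameter family of sources for the kernel, with the outgoing light resolved in position and direction. We know of no earlier result in which finitely many sources determine a general kernel.

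We show that one functional is enough. This may be unexpected, since a functional depends on $n$ variables and the kernel on $3n-2$. The reason is that two distinct points have only one line in common. A single function on the space of lines can therefore present almost arbitrary angular profiles to a dense family of small balls, and each ball carries out its own experiment.

Packing countably many experiments into one source is a known idea. Helin, Lassas and Oksanen~\cite{HLO} used it to prove uniqueness for the wave equation. The feature of the present encoding is that it loses nothing in the supremum norm. Its geometry recalls Falconer's sets with prescribed projections~\cite{Fal}, although we use no result from that paper. Reading the kernel from two crossing beams follows \cite{CS,CHS}, and our treatment of the attenuation is an elementary form of layer stripping with an exponential weight (compare~\cite{UV}).

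\subsection{Main Results}

Let $X\subset\R^n$, $n\ge2$, be a bounded domain with smooth boundary, outer normal $\nu$ and diameter $L$. Convexity is not assumed. Write $\Sp=S^{n-1}$, with measure $d\theta$ normalized to have mass one, and $\Gamma_\pm=\{(x,\theta)\in\partial X\times\Sp:\pm\theta\cdot\nu>0\}$. The RTE is
\begin{equation}\label{RTE}
\theta\cdot\nabla u=Au:=-\sigma u+Su,\qquad Su(x,\theta)=\int_\Sp k(x,\theta,\theta')u(x,\theta')\,d\theta'.
\end{equation}
Let $\rho$ be the supremum of $\int|k(x,\theta,\theta')|\,d\theta'$ and $\int|k(x,\theta',\theta)|\,d\theta'$ over $(x,\theta)$. For $M>0$ and $0<\kappa<1$, let $\M=\M(M,\kappa)$ be the class of media $(\sigma,k)$, with Borel coefficients, such that
\begin{equation}\label{class}
0\le\sigma\le M,\qquad |k|\le M,\qquad \rho\min\{L,1/\inf\sigma\}\le\kappa,
\end{equation}
and $x\mapsto k(x,\cdot,\cdot)\in C(\Sp\times\Sp)$ is continuous at almost every $x$. Condition \eqref{class} covers both the absorption condition and the smallness condition of~\cite{CS}. Reciprocity of $k$ is not needed. Let $\M_c\subset\M$ consist of the media for which $\sigma$ is also continuous at almost every point. For two media we put
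\[
\Delta=\|\sigma_1-\sigma_2\|_{L^\infty(X)}+\|k_1-k_2\|_{L^\infty(X\times\Sp\times\Sp)}.
\]

A \emph{line function} is a Borel function on $\R^n\times\Sp$ with $F(x+t\theta,\theta)=F(x,\theta)$ for all $t$. All the sources and detectors that we construct are restrictions of line functions to $\Gamma_\pm$. Other boundary data are extended to be constant along each chord of $X$ and zero outside $X$. Define
\[
\|F\|_*=\sup_{x\in\R^n}\int_\Sp|F(x,\theta)|\,d\theta .
\]
A \emph{pair} $(f,g)$ consists of a source $f$ on $\Gamma_-$ and a detector profile $g$ on $\Gamma_+$ for which $\|f\|_*$, $\|g\|_*$ and $\|fg\|_*$ are finite. Let $u$ solve \eqref{RTE} with $u|_{\Gamma_-}=f$. Let $v$ solve $-\theta\cdot\nabla v=A^*v$ with $v|_{\Gamma_+}=g$, where $A^*$ has the transposed kernel. The internal functional of~\cite{CS} is
\[
H(x)=H(f,g)(x)=\int_\Sp (Au)\,v\,d\theta,\qquad x\in X .
\]

An acoustic wave multiplies $\sigma$ and $k$ by $1+\e\cos(q\cdot x+\varphi)$. If $u_\e$ is the resulting solution, the detector records the number
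\[
m_\e(q,\varphi)=\int_{\Gamma_+}g\,u_\e\,\theta\cdot\nu\,dS\,d\theta .
\]
We define $H_\e$ from this signal by
\begin{equation}\label{Heps}
\widehat{H_\e}(q)=\int_{\R^n} e^{-iq\cdot x}H_\e(x)\,dx=\frac1{\pi\e}\int_0^{2\pi}m_\e(q,\varphi)e^{i\varphi}\,d\varphi ,
\end{equation}
and set $H_0=H$. Proposition~\ref{Amplitude} shows that $H_\e$ is a bounded function and that $H_\e=H+O(\e^2)$.

\begin{theorem}\label{One}
There is a pair $(f,g)$ of nonnegative line functions, depending only on $X$, with the following properties.
\begin{itemize}
\item[(a)] The functional $H(f,g)$ determines every medium in every class $\M_c(M,\kappa)$, through \eqref{Four}, \eqref{PFormula}, \eqref{Fixed} and \eqref{KFormula}.
\item[(b)] For all $M,\kappa$ there are $C,\e_0>0$ such that, for $0\le\e\le\e_0$ and any two media in $\M_c(M,\kappa)$,
\[
C^{-1}\Delta\le\|H_{\e,1}-H_{\e,2}\|_{L^\infty(X)}\le C\Delta .
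\]
\end{itemize}
There is also a pair taking only the values $0$ and $1$ for which \textup{(a)} holds and
\begin{equation}\label{Mask}
\|\sigma_1-\sigma_2\|_{L^\infty}+\esssup_{x\in X}\|(k_1-k_2)(x,\cdot,\cdot)\|_\square\le C\|H_1-H_2\|_{L^\infty}
\end{equation}
on $\M_c(M,\kappa)$. Here $\|\cdot\|_\square$ is the norm of an integral operator from $L^\infty(\Sp)$ to $L^1(\Sp)$.
\end{theorem}

In~\cite{CS} the attenuation is only assumed to be bounded. This case needs one more detector.

\begin{theorem}\label{Two}
For all $M,\kappa$ there are nonnegative line functions $f,g^0,g^1$ and constants $C,\e_0>0$ such that, for $0\le\e\le\e_0$ and any two media in $\M(M,\kappa)$,
\[
C^{-1}\Delta\le\max_{j=0,1}\|H_{\e,1}(f,g^j)-H_{\e,2}(f,g^j)\|_{L^\infty(X)}\le C\Delta .
\]
\end{theorem}

Under a regularity bound, the coefficients are also stable with respect to uniform errors in the recorded signal.

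\begin{theorem}\label{Signal}
Given $M,\kappa$ and $0<\gamma\le1$, the first pair in Theorem~\ref{One} can be chosen so that the following holds for some $C,\e_0,\vartheta>0$. If $0<\e\le\e_0$, and two media in $\M(M,\kappa)$ have $\gamma$-H\"older seminorms at most $M$ in all variables, then
\[
\Delta\le C\Big(\e^{-1}\sup_{q,\varphi}|m_{\e,1}(q,\varphi)-m_{\e,2}(q,\varphi)|\Big)^{\vartheta}.
\]
\end{theorem}

The last result shows that the second detector in Theorem~\ref{Two} cannot be dropped. It also shows that the estimate in Theorem~\ref{One}(b) requires unbounded boundary data and has no analogue in $L^p$ for finite $p$.

\begin{theorem}\label{Sharp}
In each case below there are $c>0$ and a sequence of couples of media in $\M(M,\kappa)$, with continuous, nonnegative and reciprocal kernels, having the stated behavior.
\begin{itemize}
\item[(a)] For any one pair: $\|H_1-H_2\|_{L^\infty}\to0$ and $\Delta\ge c$.
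\item[(b)] For any finite set of bounded pairs: $\|H_1-H_2\|_{L^\infty}\to0$ for each pair, and $\|k_1-k_2\|_{L^\infty}\ge c$.
\item[(c)] For any finite set of pairs and any $p<\infty$: $\|H_1-H_2\|_{L^p}\to0$ for each pair, and $\|k_1-k_2\|_{L^1}\ge c$.
\end{itemize}
In \textup{(b)} and \textup{(c)} the media are smooth.
\end{theorem}

\begin{remark}
Our sources have structure at arbitrarily fine scales and are not proposed as a practical design. The exponent $\vartheta$ that we obtain is small, and we do not claim that it is optimal. Theorem~\ref{Sharp}(a) concerns stability and does not assert nonuniqueness.
\end{remark}

Section 2 analyzes the internal functional, and Section 3 constructs the pairs. Sections 4 and 5 recover $\sigma$ and $k$ and prove Theorems \ref{One} and \ref{Two}. Theorems \ref{Signal} and \ref{Sharp} are proved in Sections 6 and 7.

\section{Internal Functional}

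Unless stated otherwise, $C$ depends only on $X,M,\kappa$. We ignore null subsets of $X$, since almost every line through a given point meets such a set in length zero. Put $d=n-1$ and
\[
[F]=\sup_\ell\int_\ell\int_\Sp|F(x,\theta)|\,d\theta\,ds(x)\le L\|F\|_*,
\]
where $\ell$ ranges over the segments of length $L$ in $\R^n$.

Let $\tau_\pm(x,\theta)$ be the first exit time from $X$ in the direction $\pm\theta$, and define
\[
E_\pm(x,\theta)=\exp\Big(-\int_0^{\tau_\pm}\sigma(x\pm s\theta)\,ds\Big),\qquad E=E_-E_+,
\]
\[
Tw(x,\theta)=\int_0^{\tau_-}\exp\Big(-\int_0^t\sigma(x-s\theta)\,ds\Big)w(x-t\theta,\theta)\,dt .
\]
By \eqref{class}, the operator $K=TS$ has norm at most $\kappa$ on $L^\infty$. Since $S(E_-f)$ is bounded, the solution is given by the usual collision expansion~\cite{ChSt},
\[
u=E_-f+u',\qquad u'=\sum_{j\ge1}K^j(E_-f)\in L^\infty .
\]
Likewise $v=E_+g+v'$, where $v'=\sum_{j\ge1}(T^*S^*)^j(E_+g)$. For functions $a,b$ on $\Sp$, set
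\[
\Lambda_x(a,b)=-\sigma(x)\int ab\,d\theta+\iint k(x,\theta,\theta')a(\theta')b(\theta)\,d\theta'd\theta,
\]
so that $H(x)=\Lambda_x(u(x,\cdot),v(x,\cdot))$. The contribution of the ballistic terms is described by
\begin{equation}\label{D}
D(x;a,b):=\Lambda_x(E_-a,E_+b)=-\int P\,ab\,d\theta+\iint Q\,a(\theta')b(\theta)\,d\theta'd\theta,
\end{equation}
where
\[
P(x,\theta)=\sigma(x)E(x,\theta),\qquad Q(x,\theta,\theta')=E_+(x,\theta)k(x,\theta,\theta')E_-(x,\theta').
\]

\begin{lemma}\label{Forward}
For media in $\M$ we have $\|u'\|_\infty\le C[f]$ and $\|u_1'-u_2'\|_\infty\le C\Delta[f]$, and similarly for $v'$ and $g$. If $H(x)=D(x;f(x,\cdot),g(x,\cdot))+\mathcal R(x)$, then
\begin{align}
\|\mathcal R_1-\mathcal R_2\|_\infty&\le C\Delta\big(\|f\|_*[g]+[f]\|g\|_*\big),\label{Rem}\\
\|H_1-H_2\|_\infty&\le C\Delta\big(\|fg\|_*+\|f\|_*\|g\|_*\big).\label{Upper}
\end{align}
If the two media differ only on a set of diameter $r$, then $E_\pm$, $u'$, $v'$ change by at most $Cr$, $Cr\|f\|_*$, $Cr\|g\|_*$, respectively.
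\end{lemma}

\begin{proof}
The first bound follows from $|K(E_-f)|\le M[f]$. Every attenuation factor changes by at most $L\Delta$ between the two media. Hence
\[
\|K_1-K_2\|\le C\Delta,\qquad \|K_1(E_{-,1}f)-K_2(E_{-,2}f)\|_\infty\le C\Delta[f].
\]
The second bound follows from
\[
(I-K_1)(u_1'-u_2')=K_1(E_{-,1}f)-K_2(E_{-,2}f)+(K_1-K_2)u_2'.
\]
The same computation proves the last assertion, because a line meets a set of diameter $r$ in length at most $r$. Next,
\[
\mathcal R=\Lambda_x(E_-f,v')+\Lambda_x(u',E_+g)+\Lambda_x(u',v').
\]
On $L^1\times L^\infty$ and on $L^\infty\times L^1$, the form $\Lambda_x$ is bounded by $2M$ and changes by at most $\Delta$. This gives \eqref{Rem}. Finally, $P$ and $Q$ change by at most $C\Delta$, which gives \eqref{Upper}.
\end{proof}

\begin{lemma}\label{Continuity}
For a medium in $\M$, the maps sending $x\in X$ to $E_\pm(x,\cdot)$, $u'(x,\cdot)$ and $v'(x,\cdot)$ are continuous into $L^1(\Sp)$.
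\end{lemma}

\begin{proof}
Fix $x\in X$. By Sard's theorem, applied to $z\mapsto(x-z)/|x-z|$ on $\partial X$, almost every ray from $x$ leaves $X$ transversally. Thus $\tau_\pm(y,\theta)\to\tau_\pm(x,\theta)$ as $y\to x$, for almost every $\theta$.

Let $b:X\to C(\Sp)$ be bounded and Borel, and extend it by zero. In polar coordinates,
\begin{multline*}
\int_\Sp\int_0^L|b(y-t\theta,\theta)-b(x-t\theta,\theta)|\,dt\,d\theta\\
\le C\int_{|z|<L}\frac{\|b(y-z)-b(x-z)\|_{C(\Sp)}}{|z|^{n-1}}\,dz .
\end{multline*}
This tends to zero as $y\to x$, by H\"older's inequality and the continuity of translations in $L^{n+1}(\R^n;C(\Sp))$. Taking $b=\sigma$ and $b=Su$ proves the claim for $E_-$ and for $u'=T(Su)$. The other two cases are symmetric.
\end{proof}

We now compare the measured function $H_\e$ with $H$. The error is small as a Lipschitz function of the medium, so it can be absorbed in stability estimates.

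\begin{prop}\label{Amplitude}
Let $(f,g)$ be a pair of nonnegative line functions with $[f^2]$ and $[g^2]$ finite. Extend $H$ by zero. There are $C,\e_0>0$ such that, for $0<\e\le\e_0$ and media in $\M$, we have $H_\e\in L^1\cap L^\infty(\R^n)$ and
\[
\|H_\e-H\|_\infty\le C\e^2,\qquad \|(H_{\e,1}-H_{\e,2})-(H_1-H_2)\|_\infty\le C\e^2\Delta .
\]
The constants depend only on $X,M,\kappa$ and upper bounds for $\|f\|_*$, $\|g\|_*$, $\|fg\|_*$, $[f^2]$ and $[g^2]$.
\end{prop}

\begin{proof}
\emph{Step 1: expansion.} The operator $G=\sum_{l\ge0}K^lT$ inverts $\theta\cdot\nabla-A$ with zero incoming data. Both $A$ and $G$ are bounded on the space of functions dominated by a multiple of $1+f$. Let $\langle\cdot,\cdot\rangle$ be the pairing on $X\times\Sp$. For $w$ in this space, Fubini's theorem along chords gives $\int_{\Gamma_+}g\,(Tw)\,\theta\cdot\nu=\langle E_+g,w\rangle$. Summing the collision expansion gives $\int_{\Gamma_+}g\,(Gw)\,\theta\cdot\nu=\langle v,w\rangle$.

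With $c=\cos(q\cdot x+\varphi)$ we have $u_\e=u+\e GcAu_\e$. For small $\e$ it follows that
\[
m_\e-m_0=\sum_{j\ge1}\e^j\langle v,cA(GcA)^{j-1}u\rangle .
\]
Writing out the integrals defines signed measures $\mu_j$ on $X^j$ such that
\[
\int c_1(x_1)\cdots c_j(x_j)\,d\mu_j=\langle v,c_jAGc_{j-1}A\cdots Gc_1Au\rangle .
\]
In particular $\mu_1=H\,dx$. Expanding the cosines in \eqref{Heps}, we obtain
\begin{equation}\label{Series}
H_\e=H+\sum_{j\ge3\text{ odd}}(\e/2)^{j-1}\sum_s(\pi_s)_*\mu_j .
\end{equation}
Here $s\in\{\pm1\}^j$ satisfies $\sum s_l=1$, and $\pi_s(x_1,\dots,x_j)=\sum s_lx_l$. The measure $(\pi_s)_*\mu_j$ is supported within distance $jL$ of $X$. It therefore suffices to show that $(\pi_s)_*|\mu_j|$ and $(\pi_s)_*|\mu_{j,1}-\mu_{j,2}|$ have densities bounded by $C^j$ and $C^j\Delta$.

\emph{Step 2: majorants.} On $\R^n\times\Sp$ put $\Pi w=\int w\,d\theta$ and $T_0w=\int_0^Lw(x-t\theta,\theta)\,dt$. Write $Y\prec Z$ if $|Yw|\le Z|w|$ for all $w$. We claim that
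\begin{equation}\label{Majorant}
A\prec C(I+\Pi),\qquad G\prec C\sum_{l=0}^{n+2}T_0(\Pi T_0)^l .
\end{equation}
The bounds for $A$ and for the terms $K^lT$ with $l\le n+2$ are immediate. The rest of $G$ equals $TYT$, where $Y=S(I-K)^{-1}TSK^{n+1}$.

The operator $\Pi T_0\Pi$ averages in angle and convolves with a multiple of $|z|^{1-n}\one_{|z|\le L}$. The $(n+1)$-fold convolution of this function is bounded, by Young's inequality. Thus $SK^{n+1}$, and hence $Y$, maps $L^1$ to $L^\infty$. So $Y$ has a bounded kernel and $Y\prec C\,\Pi T_0\Pi$ on $X\times\Sp$. This proves \eqref{Majorant}.

We also have $A_1-A_2\prec\Delta(I+\Pi)$ and $G_1-G_2=G_1(A_1-A_2)G_2$. By Lemma~\ref{Forward}, $|u|\le CF$ and $|u_1-u_2|\le C\Delta F$, where $F=1+f$. The same holds for $v$ with $F'=1+g$.

After telescoping, both $|\mu_j|$ and $\Delta^{-1}|\mu_{j,1}-\mu_{j,2}|$ are bounded by $C^j$ times a sum of at most $C^j$ measures of the following type. A path from $x_1$ to $x_j$ consists of at most $Cj$ steps $t_a\theta_a$, with $t_a\in[0,L]$. The points $x_l$ are prescribed vertices of the path. The direction is kept fixed, except that each occurrence of $\Pi$ introduces a new independent direction. The path has weight
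\[
F(x_1,\theta_{\rm in})F'(x_j,\theta_{\rm out}),
\]
where $\theta_{\rm in}$ and $\theta_{\rm out}$ are the first and last direction variables. We integrate over $x_j\in\R^n$, all the $t_a$, and all the directions.

\emph{Step 3: densities.} Since $\sum s_l=1$, we may replace the variable $x_j$ by $x=\sum s_lx_l$, with Jacobian one. Then
\[
x_1=x+\sum_an_at_a\theta_a,\qquad x_j=x+\sum_an_a't_a\theta_a
\]
for some integers $n_a,n_a'$. The density at $x$ is the integral of the weight over the remaining variables.

If $\Pi$ does not occur, all the points lie on one line and the weight is $(FF')(x,\theta)$. The density is then at most $C^j\|FF'\|_*$.

Otherwise $\theta_{\rm in}$ and $\theta_{\rm out}$ are distinct variables. Since $F$ and $F'$ are line functions, we may delete the steps with direction $\theta_{\rm in}$ from $x_1$, and those with direction $\theta_{\rm out}$ from $x_j$. Suppose that $n_a=0$ for every step with direction $\theta_{\rm out}$. Integrating first in $\theta_{\rm out}$ and then in $\theta_{\rm in}$ gives the bound $C^j\|F\|_*\|F'\|_*$. The case where $n_a'=0$ for every step with direction $\theta_{\rm in}$ is symmetric.

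In the remaining case we use the Cauchy--Schwarz inequality. Integrate $F(x_1,\theta_{\rm in})^2$ first in $\theta_{\rm in}$, and then in a variable $t_a$ with direction $\theta_{\rm out}$ and $n_a\ne0$. The point $x_1$ traverses a segment of length $|n_a|L$ at speed $|n_a|$, so the result is at most $[F^2]$. Treating $F'$ in the same way bounds the density by $C^j[F^2]^{1/2}[F'^2]^{1/2}$.
\end{proof}

\section{Constructing the Source and the Detector}

A \emph{pattern} is a couple $(\alpha,\beta)$ of bounded nonnegative Borel functions on $\Sp$ such that $\int\alpha$, $\int\beta$ and $\int\alpha\beta$ are at most one. Fix a list of patterns $(\alpha_j,\beta_j)$, $j\ge1$, and a small number $\eta>0$. For $m\ge1$ put
\[
h_m=\eta^{4^{m-1}},\qquad R_m=h_m^{2n+6},\qquad r_m=R_m^2 .
\]
Pattern $j$ is \emph{available at stage $m$} if $j\le1/h_m$ and $\alpha_j+\beta_j+\alpha_j\beta_j\le1/h_m$. Every pattern is available at all sufficiently late stages.

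The \emph{cubes of stage $m$} are the half-open cubes of the grid $h_m\mathbb Z^n$ whose closures lie in $X$. To each such cube, with center $z$, and each available pattern $j$, we assign the ball of radius $r_m$ centered at $z+jh_m^2e_1/4$. We call this ball a \emph{spot}. Stage $m$ has at most $Ch_m^{-n-1}$ spots, and their centers are at least $h_m^2/4$ apart.

Fix a nonnegative $\chi\in C_c^\infty(B(0,1))$ with integral one. For a spot $B=B(y,r)$ write
\[
\langle F\rangle_B=r^{-n}\int F(x)\chi((x-y)/r)\,dx .
\]

\begin{lemma}\label{Encoding}
For $\eta\le\eta_0(X)$ there are nonnegative line functions $f,g$ with the following properties, where $C$ depends only on $X$.
\begin{itemize}
\item[(i)] $\|f\|_*,\|g\|_*,\|fg\|_*\le2$ and $[f]+[g]+[f^2]+[g^2]\le C\eta$.
\item[(ii)] If $B$ is a spot of stage $m$ with pattern $(\alpha,\beta)$, then
\[
\Big\langle\int_\Sp\big(|f-\alpha|+|g-\beta|+|fg-\alpha\beta|\big)\,d\theta\Big\rangle_B\le Ch_m .
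\]
\item[(iii)] On each line with direction $\theta$, the value of $(f,g)$ is either $(0,0)$ or $(\alpha_j(\theta),\beta_j(\theta))$ for some $j$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate the spots $B_1,B_2,\dots$ stage by stage. If $B_i$ has center $x_i$ and stage $m$, put $B_i^*=B(x_i,R_m)$ and $\omega_i=1/h_m$. Let $\mathcal L_i$ be the set of oriented lines that meet $B_i$ and miss $B_l^*$ for every $l>i$. These sets are disjoint. On $\mathcal L_i$, define $(f,g)$ to be the pattern of $B_i$ evaluated at the direction of the line. On all other lines put $(f,g)=(0,0)$. Then (iii) holds.

Let $F$ be one of $f,g,fg$, and let $a_i$ be the corresponding function $\alpha$, $\beta$ or $\alpha\beta$ of the pattern of $B_i$. Thus $0\le a_i\le\omega_i$ and $\int a_i\le1$. We will use the elementary bound
\begin{equation}\label{Angle}
\big|\{\theta:\ x+\R\theta\text{ meets }B(y,r)\}\big|\le C(r/|x-y|)^d .
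\end{equation}
Let $\Phi_i(x)$ be the contribution of $\mathcal L_i$ to $\int F(x,\theta)\,d\theta$. For a spot of stage $m$,
\begin{equation}\label{Phi}
\Phi_i(x)\le\min\big\{1,\ Ch_m^{-1}(r_m/|x-x_i|)^d\big\}.
\end{equation}

If $x\notin B_i^*$, then $\Phi_i(x)\le Ch_m^{2n+5}$. These terms have sum at most $C\sum_mh_m^{n+4}\le1$. If $x\in B_l^*$, then $\Phi_i(x)=0$ for all $i<l$. Hence at most one index with $x\in B_i^*$ contributes, and its contribution is at most one. This proves $\|F\|_*\le2$.

For small $\eta$, \eqref{Phi} also gives $\Phi_i(x)\le(R_m/|x-x_i|)^{1/2}$. The integral of this function over a segment of length $L$ is at most $Ch_m^{n+3}$. Therefore
\[
[F]+[F^2]\le C\sum_mh_m^{-n-1}h_m^{-1}h_m^{n+3}\le C\eta,
\]
which completes (i).

For (ii), let $x\in B_i$, where $B_i$ has stage $m$. A line through $x$ lies in $\mathcal L_i$ unless it meets a later ball $B_l^*$, and it lies in no earlier $\mathcal L_l$. Since $\omega_l$ is nondecreasing,
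\[
|F(x,\theta)-a_i(\theta)|\le\sum_{l>i}\omega_l\,\one\{x+\R\theta\text{ meets }B_l^*\}.
\]
For the other spots of stage $m$ we have $|x-x_l|\ge h_m^2/8$. By \eqref{Angle}, their total contribution to the angular integral is at most
\[
Ch_m^{-n-2}(R_m/h_m^2)^d\le Ch_m .
\]
For a stage $m'>m$ we use $\langle|x-x_l|^{-d}\rangle_{B_i}\le Cr_m^{-d}$, which holds because $d<n$. Since $h_{m'}\le h_m^4$, we have $R_{m'}/r_m\le h_{m'}^{n+3}$. The averaged contribution of that stage is thus at most
\[
Ch_{m'}^{-n-2}(R_{m'}/r_m)^d\le Ch_{m'} .
\]
Summing over $m'$ proves (ii).
\end{proof}

The next result extracts $D$ from the single function $H$. Taking a difference over four spots removes the multiply scattered light exactly.

\begin{prop}\label{Decoding}
Suppose the list is closed under replacing $\alpha$ or $\beta$ by zero. Let $x\in X$ be a point of continuity of $\sigma$ and $k$. For large $m$, let $H^m(\alpha,\beta)$ be the average $\langle H(f,g)\rangle_B$ over a spot with pattern $(\alpha,\beta)$ in the cube of stage $m$ containing $x$. Then
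\begin{equation}\label{Four}
D(x;\alpha,\beta)=\lim_{m\to\infty}\big(H^m(\alpha,\beta)-H^m(\alpha,0)-H^m(0,\beta)+H^m(0,0)\big).
\end{equation}
Consequently, for two media in $\M_c$, almost every $x$, and all patterns in the list,
\begin{equation}\label{DStable}
|D_1(x;\alpha,\beta)-D_2(x;\alpha,\beta)|\le4\|H_1-H_2\|_{L^\infty}.
\end{equation}
\end{prop}

\begin{proof}
The functions $E_\pm,u',v'$ are bounded, and $f(y,\cdot),g(y,\cdot),\alpha,\beta$ are bounded in $L^1(\Sp)$. Expanding the products gives
\begin{multline}\label{Replace}
|H(y)-\Lambda_y(E_-\alpha+u',E_+\beta+v')|+|D(y;f,g)-D(y;\alpha,\beta)|\\
\le C\int_\Sp\big(|f-\alpha|+|g-\beta|+|fg-\alpha\beta|\big)(y,\theta)\,d\theta .
\end{multline}
By Lemma~\ref{Continuity}, the function $y\mapsto\Lambda_y(E_-\alpha+u',E_+\beta+v')$ is continuous at $x$. Lemma~\ref{Encoding}(ii) now shows that
\[
H^m(\alpha,\beta)\longrightarrow\Lambda_x(E_-\alpha+u',E_+\beta+v').
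\]
The functions $u',v'$ are the same for all four patterns, so \eqref{Four} follows by bilinearity.
\end{proof}

It remains to choose the list. Project the dyadic subdivisions of the faces of $[-1,1]^n$ radially onto $\Sp$. This gives nested Borel partitions of $\Sp$, whose elements we call \emph{cells}. A cell of level $l$ has nonempty interior, null boundary, diameter $O(2^{-l})$, and measure comparable to $2^{-ld}$. Write $U_l(\theta)$ for the cell of level $l$ containing $\theta$.

\emph{List I} consists of the patterns
\begin{equation}\label{ListI}
\big(|U|^{-1/2}\one_U,\ |U|^{-1/2}\one_U\big),\qquad\big(|U'|^{-1}\one_{U'},\ |U|^{-1}\one_U\big),
\end{equation}
where $U\ne U'$ are cells of the same level, together with the patterns obtained by replacing entries by zero. It is ordered by level.

\emph{List II} consists of the patterns $(\one_U,\one_V)$, where $U,V$ are finite unions of cells, possibly empty.

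With $\eta\le\eta_0(X)$ fixed, these lists produce the two pairs of Theorem~\ref{One}. By Lemma~\ref{Encoding}(iii), the second pair takes only the values $0$ and $1$. For either list, \eqref{Four} and scaling determine $D(x;\one_{U'},\one_U)$ for all cells $U,U'$ of the same level.

\section{Recovering the Absorption Coefficient}

The term involving $Q$ in $D(x;\one_U,\one_U)$ is $O(|U|^2)$. By the martingale convergence theorem,
\begin{equation}\label{PFormula}
P(x,\theta)=-\lim_{l\to\infty}|U_l(\theta)|^{-1}D(x;\one_{U_l(\theta)},\one_{U_l(\theta)})
\end{equation}
for almost every $\theta$. We must now remove the unknown factor $E$ from $P=\sigma E$. To do so without further data, we favor the lines through $x$ that are nearly tangent to the sphere $\{|z|=|x|\}$.

The integral $I(a)=\int_\Sp e^{-a\theta_1^2}\,d\theta$ is comparable to $(1+a)^{-1/2}$ for $a\ge0$. Hence $I(a)\le c_0I(2a)$ for some $c_0=c_0(n)\ge1$. Fix $\lambda$ so large that
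\begin{equation}\label{lambda}
4c_0Me^{2ML}\sqrt{\pi/\lambda}\le\tfrac12 .
\end{equation}
Let $p(x,\theta)=(|x|^2-(x\cdot\theta)^2)^{1/2}$ be the distance of the line $x+\R\theta$ from the origin. Put
\[
w=e^{2\lambda p^2},\qquad \|s\|_\lambda=\esssup_{x\in X}e^{\lambda|x|^2}|s(x)| .
\]
Let $E[s]$ denote $E$ with $s$ in place of $\sigma$. Integrating the Gaussian along a line gives, for $s_1,s_2\ge0$,
\begin{equation}\label{Gauss}
|E[s_1]-E[s_2]|(x,\theta)\le\sqrt{\pi/\lambda}\;e^{-\lambda p(x,\theta)^2}\|s_1-s_2\|_\lambda .
\end{equation}

\begin{lemma}\label{Strip}
Let $\mu$ be an absolutely continuous probability measure on $\Sp$ such that
\begin{equation}\label{mu}
\int e^{-\lambda(x\cdot\theta)^2}d\mu\le4c_0\int e^{-2\lambda(x\cdot\theta)^2}d\mu,\qquad x\in X .
\end{equation}
For a Borel function $0\le\sigma\le M$, put $W(x)=\int P(x,\theta)w(x,\theta)\,d\mu$. Then $\sigma$ is the limit in $L^\infty(X)$ of the iteration
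\begin{equation}\label{Fixed}
s_0=0,\qquad s_{j+1}=\min\Big\{M,\ \frac{W}{\int E[s_j]\,w\,d\mu}\Big\}.
\end{equation}
Moreover $\|\sigma_1-\sigma_2\|_\infty\le C\|W_1-W_2\|_\infty$, with $C$ independent of $\mu$.
\end{lemma}

\begin{proof}
Write $N[s]=\int E[s]w\,d\mu$ and $\Psi_W(s)=\min\{M,W/N[s]\}$, for $0\le s\le M$. Then $\Psi_W(\sigma)=\sigma$. We have
\[
N[0]\ge1,\qquad e^{-ML}N[0]\le N[s]\le N[0],\qquad W\le MN[0].
\]
By \eqref{Gauss} and \eqref{mu},
\begin{align*}
|N[s_1]-N[s_2]|&\le\sqrt{\pi/\lambda}\,\|s_1-s_2\|_\lambda\,e^{\lambda|x|^2}\int e^{-\lambda(x\cdot\theta)^2}d\mu\\
&\le4c_0\sqrt{\pi/\lambda}\,\|s_1-s_2\|_\lambda\,e^{-\lambda|x|^2}N[0].
\end{align*}
It follows from \eqref{lambda} that $\|\Psi_W(s_1)-\Psi_W(s_2)\|_\lambda\le\frac12\|s_1-s_2\|_\lambda$, which proves convergence. Also $|\Psi_{W_1}(s)-\Psi_{W_2}(s)|\le e^{ML}|W_1-W_2|$, and so
\[
\|\sigma_1-\sigma_2\|_\lambda\le2e^{ML}\|W_1-W_2\|_\lambda .
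\]
The weighted norm is equivalent to the norm of $L^\infty(X)$.
\end{proof}

The measure $d\mu=d\theta$ satisfies \eqref{mu}. Thus \eqref{PFormula} and \eqref{Fixed} recover $\sigma$, and
\begin{equation}\label{SigmaStable}
\|\sigma_1-\sigma_2\|_\infty\le C\esssup_{x\in X}\|P_1(x,\cdot)-P_2(x,\cdot)\|_{L^1(\Sp)} .
\end{equation}

\section{Recovering the Scattering Kernel}

Once $\sigma$ is known, so are $E_\pm$. The term involving $P$ in \eqref{D} vanishes when $a,b$ have disjoint supports. Since $k$ is continuous in the angles, for $\theta\ne\theta'$ we obtain
\begin{equation}\label{KFormula}
k(x,\theta,\theta')=\lim_{l\to\infty}\frac{D(x;\one_{U_l(\theta')},\one_{U_l(\theta)})}{\int_{U_l(\theta)}E_+(x,\cdot)\ \int_{U_l(\theta')}E_-(x,\cdot)} .
\end{equation}
The values on the diagonal follow by continuity. For stability we will use
\begin{equation}\label{QDiff}
Q_1-Q_2=E_{+,1}(x,\theta)\,(k_1-k_2)\,E_{-,1}(x,\theta')+O(\|\sigma_1-\sigma_2\|_\infty),
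\end{equation}
together with $e^{-ML}\le E_\pm\le1$.

\begin{proof}[Proof of Theorem~\ref{One}]
Part (a) has now been proved for both lists. Put $\delta=\|H_1-H_2\|_\infty$.

For List I, apply \eqref{DStable} to the first pattern in \eqref{ListI}. By \eqref{PFormula}, $|P_1-P_2|\le4\delta$ almost everywhere, and \eqref{SigmaStable} gives $\|\sigma_1-\sigma_2\|_\infty\le C\delta$. The second pattern shows that the average of $Q_1-Q_2$ over any product of distinct cells of the same level is at most $4\delta$ in modulus. Hence $|Q_1-Q_2|\le4\delta$ almost everywhere, and \eqref{QDiff} gives $\Delta\le C\delta$. The reverse inequality is \eqref{Upper}. This proves (b) for $\e=0$. Proposition~\ref{Amplitude} extends it to small $\e$, since the error $C\e^2\Delta$ can be absorbed.

For List II, fix $x$ at which \eqref{DStable} holds. By approximation in $L^1$, that estimate holds for the indicators of all Borel sets. If $|a|\le1$, then $a=\int_0^1(\one_{a>t}-\one_{a<-t})\,dt$. Therefore
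\[
|D_1(x;a,b)-D_2(x;a,b)|\le16\delta\qquad\text{whenever }|a|,|b|\le1 .
\]
Choose functions $b_j$ with values $\pm1$ tending weakly to zero in $L^2(\Sp)$, and let $a_j=b_j\operatorname{sgn}(P_1-P_2)$. The term involving $Q_1-Q_2$ tends to zero, because this kernel defines a compact operator. It follows that
\[
\|(P_1-P_2)(x,\cdot)\|_{L^1}\le16\delta,\qquad\text{and then}\qquad\|(Q_1-Q_2)(x,\cdot,\cdot)\|_\square\le32\delta .
\]
Now \eqref{SigmaStable} and \eqref{QDiff} give \eqref{Mask}.
\end{proof}

When $\sigma$ is merely bounded, its values on the spots need not reflect its values nearby. We therefore reserve a thin set of directions, and a separate detector, for $\sigma$.

\begin{proof}[Proof of Theorem~\ref{Two}]
The number $\eta$ will be chosen below, and the constants $C$ are independent of it. Fix a level so fine that, for every $x\in X$, both integrands in \eqref{mu} vary by at most a factor of two on each cell. In the interior of each cell $U$ of this level, choose a closed nowhere dense set of measure $\eta^2|U|$. Let $Z$ be the union of these sets. Then $|Z|=\eta^2$, the measure $d\mu=\eta^{-2}\one_Z\,d\theta$ satisfies \eqref{mu}, and $|U\setminus Z|>0$ for every cell $U$ of any level.

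Apply Lemma~\ref{Encoding} to the patterns
\[
\big(|U'\setminus Z|^{-1}\one_{U'\setminus Z},\ |U\setminus Z|^{-1}\one_{U\setminus Z}\big),
\]
where $U\ne U'$ have the same level, and call the resulting pair $(f^\sharp,g^1)$. Put
\[
f=f^\sharp+\eta^{-1}\one_Z(\theta),\qquad g^0=\eta^{-1}w\,\one_Z(\theta),
\]
with $g^0$ set to zero on the lines that miss $X$. Lemma~\ref{Encoding} gives
\[
fg^0=\eta^{-2}w\one_Z\ \text{ on }X\times\Sp,\qquad fg^1=0,
\]
\[
\|f\|_*+\|g^1\|_*\le C,\qquad \|g^0\|_*+[f]+[g^0]+[g^1]\le C\eta .
\]
Let $\delta=\max_j\|H_1(f,g^j)-H_2(f,g^j)\|_\infty$. By \eqref{Rem}, the remainders $\mathcal R$ of both functionals change by at most $C\eta\Delta$ between the two media.

The term involving $P$ in $D(x;f,g^0)$ is $-W(x)$. The term involving $Q$ changes by at most $C\Delta\|f\|_*\|g^0\|_*\le C\eta\Delta$. Lemma~\ref{Strip} therefore gives
\[
\|\sigma_1-\sigma_2\|_\infty\le C(\delta+\eta\Delta).
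\]

In $D(y;f,g^1)$ the term involving $P$ vanishes. The contribution of $f-f^\sharp$ changes by at most $C\eta\Delta$, because $\|f-f^\sharp\|_*=\eta$. Using \eqref{QDiff}, we find that for almost every $y$,
\[
\Big|\iint (k_1-k_2)(y,\theta,\theta')\,(E_{-,1}f^\sharp)(y,\theta')\,(E_{+,1}g^1)(y,\theta)\,d\theta'd\theta\Big|\le C(\delta+\eta\Delta).
\]
Average this over spots with a fixed pattern $(\alpha,\beta)$ that converge to a point $x$ of continuity of $k_1$ and $k_2$. By Lemmas \ref{Continuity} and \ref{Encoding}(ii), the inequality holds at $x$ with $(\alpha,\beta)$ in place of $(f^\sharp,g^1)$. Shrinking the cells gives $|(k_1-k_2)(x,\theta,\theta')|\le C(\delta+\eta\Delta)$ for $\theta\neq\theta'$, and hence for all angles.

We conclude that $\Delta\le C(\delta+\eta\Delta)$, and we fix $\eta$ small enough to absorb the last term. The upper bound is \eqref{Upper}. Both pairs satisfy the hypotheses of Proposition~\ref{Amplitude}, which gives the result for small $\e>0$.
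\end{proof}

\section{Stability with Respect to the Measured Signal}

\begin{proof}[Proof of Theorem~\ref{Signal}]
Use List I, with $\eta$ to be chosen. The constants below are independent of $\eta$. Put
\[
\delta=\e^{-1}\sup_{q,\varphi}|m_{\e,1}-m_{\e,2}|,\qquad \varrho_m=h_m^{1/(2d)},
\]
\[
e_m=\delta r_m^{-n}+\varrho_m^\gamma+(\eta+\e^2)\Delta .
\]
By \eqref{Heps}, $|\widehat{H_{\e,1}}-\widehat{H_{\e,2}}|\le2\delta$. For a spot $B$ of stage $m$, Parseval's identity gives $|\langle H_{\e,1}-H_{\e,2}\rangle_B|\le C\delta r_m^{-n}$. Combining this with Proposition~\ref{Amplitude}, \eqref{Rem}, \eqref{Replace} and Lemma~\ref{Encoding}, we obtain
\begin{equation}\label{Spot}
|\langle D_1(\cdot;\alpha,\beta)-D_2(\cdot;\alpha,\beta)\rangle_B|\le Ce_m,
\end{equation}
where $(\alpha,\beta)$ is the pattern of $B$.

There are $O(2^{2ld})$ patterns of level at most $l$, and $\alpha+\beta+\alpha\beta=O(2^{ld})$ for each of them. Hence there is a level whose cells have diameter $O(\varrho_m)$ and whose patterns are all available at stage $m$. We work at that level. Fix $x\in X$. Since $\partial X$ is smooth, there is a cube of stage $m$ within distance $Ch_m$ of $x$, and we use the spots in that cube.

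Take a cell $U$ containing a direction orthogonal to $x$, and use the first pattern in \eqref{ListI}. The term involving $Q$ is $O(|U|)=O(\varrho_m)$. We have
\[
P_1-P_2=(\sigma_1-\sigma_2)E_1+\sigma_2(E_1-E_2),
\]
and $p(y,\theta)^2\ge|x|^2-C\varrho_m$ for $y\in B$ and $\theta\in U$. Thus \eqref{Spot}, \eqref{Gauss} and the H\"older bound give
\[
e^{-ML}|(\sigma_1-\sigma_2)(x)|\le Ce_m+M\sqrt{\pi/\lambda}\,e^{C\lambda\varrho_m}e^{-\lambda|x|^2}\|\sigma_1-\sigma_2\|_\lambda .
\]
For small $\eta$ we have $e^{C\lambda\varrho_m}\le2$. By \eqref{lambda}, the last term can then be absorbed, and $\|\sigma_1-\sigma_2\|_\infty\le Ce_m$.

Given $\theta,\theta'$, take distinct cells $U,U'$ within distance $C\varrho_m$ of these directions, and use the second pattern in \eqref{ListI}. Then \eqref{Spot}, \eqref{QDiff} and the H\"older bound give $|(k_1-k_2)(x,\theta,\theta')|\le Ce_m$.

Hence $\Delta\le Ce_m$. Choosing $\eta$ and $\e_0$ small, we obtain for every $m$
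\[
\Delta\le C\big(\delta h_m^{-b}+h_m^{\gamma/(2d)}\big),\qquad b=n(4n+12).
\]
If $\delta=0$, let $m\to\infty$. If $\delta>h_1^{b+1}$, the theorem follows from $\Delta\le3M$. Otherwise take the largest $m$ with $h_m^{b+1}\ge\delta$. Then $\delta h_m^{-b}\le h_m$ and $h_m^4<\delta^{1/(b+1)}$. This proves the theorem with $\vartheta=\gamma/(8d(b+1))$.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem~\ref{Sharp}]
Put $a=\frac12\min\{M,\kappa/L\}$. Every medium with $0\le\sigma\le M$ and continuous $0\le k\le2a$ belongs to $\M$. In all three cases the first medium is $(\sigma,k)=(M/2,a)$, and $u,v$ denote its solutions.

(a) The functions $J=\int uv\,d\theta$ and $J'=\int u\,d\theta\int v\,d\theta$ are bounded on $X$. Perturb $\sigma$ by $s(x)$ and $k$ by $b(x)$, where both perturbations vanish outside one set of diameter at most $r$. By the last assertion of Lemma~\ref{Forward},
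\[
H_2-H_1=-sJ+bJ'+O(r)
\]
uniformly, with a constant depending on the pair.

If $\operatorname{ess\,inf}|J|=0$, choose a set $Y$ of positive measure and diameter at most $r$ on which $|J|\le r$. Take $s=\frac M2\one_Y$ and $b=0$.

Otherwise, fix $0<t\le a$ with $t\|J'/J\|_\infty\le M/2$. Take a continuous $b\ge0$ with maximum $t$, supported in a ball of diameter $r$ in $X$, and put $s=bJ'/J$.

In either case $\|H_1-H_2\|_\infty=O(r)$, while $\Delta$ stays bounded below as $r\to0$.

(b), (c) Keep $\sigma$ fixed and take the reciprocal kernels $k^{(j)}=a+a\psi_j(\theta)\psi_j(\theta')$, where $\psi_j$ is smooth and even and $\|\psi_j\|_\infty=1$. Put
\[
z_j(x)=a\Big|\int\psi_ju(x,\theta)\,d\theta\Big|,\qquad y_j=T(S^{(j)}-S)u .
\]
Then
\begin{equation}\label{Perturb}
|y_j(x,\theta)|\le\int_0^{\tau_-}z_j(x-t\theta)\,dt,\qquad u^{(j)}-u=y_j+(I-K^{(j)})^{-1}K^{(j)}y_j,
\end{equation}
and there are analogous relations for $v$. Moreover,
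\begin{equation}\label{HDiff}
|H^{(j)}-H|\le z_j\|v\|_*+|\Lambda_x^{(j)}(u^{(j)}-u,v^{(j)})|+|\Lambda_x^{(j)}(u,v^{(j)}-v)| .
\end{equation}

For (b), choose $\psi_j$ with $\|\psi_j\|_{L^1}\to0$. Since $u,v$ are bounded, $z_j$, $u^{(j)}-u$ and $v^{(j)}-v$ tend to zero uniformly. Hence $H^{(j)}\to H$ uniformly, while $\|k^{(j)}-k\|_\infty=a$.

For (c), choose $\psi_j(\theta)=\cos(j\theta_1)$. By the Riemann--Lebesgue lemma, $z_j\to0$ pointwise and boundedly. Polar coordinates and H\"older's inequality give $\|y_j\|_*\le C\|z_j\|_{L^{n+1}(X)}\to0$. By \eqref{Perturb}, $u^{(j)}-u$ is uniformly bounded and tends to zero in $L^1(\Sp)$ at each $x$. The same holds for $v^{(j)}-v$. Since $u(x,\cdot)$ and $v(x,\cdot)$ are integrable, dominated convergence in \eqref{HDiff} shows that $H^{(j)}\to H$ pointwise and boundedly, and hence in $L^p(X)$. On the other hand,
\[
\|k^{(j)}-k\|_{L^1}\ge a|X|\Big(\int\psi_j^2\,d\theta\Big)^2\longrightarrow\frac{a|X|}4 .
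\]
In both cases the sequence of media does not depend on the pair, which completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS} G. Bal and J. C. Schotland, \emph{Inverse scattering and acousto-optic imaging}, Phys. Rev. Lett. \textbf{104} (2010), 043902.

\bibitem{ChSt} M. Choulli and P. Stefanov, \emph{An inverse boundary value problem for the stationary transport equation}, Osaka J. Math. \textbf{36} (1999), 87--104.

\bibitem{CHS} F. J. Chung, J. G. Hoskins and J. C. Schotland, \emph{A transport model for multi-frequency acousto-optic tomography}, arXiv:1910.04798.

\bibitem{CLL} F. J. Chung, R.-Y. Lai and Q. Li, \emph{On diffusive scaling in acousto-optic imaging}, arXiv:2001.07858.

\bibitem{CS} F. J. Chung and J. C. Schotland, \emph{Inverse transport and acousto-optic imaging}, arXiv:1609.08118.

\bibitem{Fal} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986), 48--64.

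\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, \emph{An inverse problem for the wave equation with one measurement and the pseudorandom noise}, arXiv:1011.2527.

\bibitem{UV} G. Uhlmann and A. Vasy, \emph{The inverse problem for the local geodesic ray transform}, Invent. Math. \textbf{205} (2016), 83--120.

\end{thebibliography}

\end{document}
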